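# One contraction suffices: global solvability of the Friedman–Hu–Xue model of ischemic wounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of global existence and uniqueness for the free boundary model of ischemic wounds analysed by Friedman, Hu and Xue. The solution is obtained on an arbitrary time interval by a single contraction in the energy space. Its regularity then follows from the linear theory of the one-dimensional heat equation. The regularity clause of the original theorem is false as printed. We prove it under two hypotheses that the original argument uses tacitly, and we show that neither can be dropped. We also prove directly that severely ischemic wounds stop closing.

## 1. The problem and the results

### 1.1 The model

The tissue occupies $R(t)<r<L$. The unknowns are the wound radius $R$, the matrix density $\rho\ge0$, the velocity $v$, and seven nonnegative densities, **ordered** as
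$$u=(u_1,\dots,u_7)=(w,p,e,m,f,n,b).$$
We use the letters and the numbers interchangeably as indices. The equations of [1, 2] are
$$\rho_t+\tfrac1r(rv\rho)_r=F_\rho,\qquad \partial_tu_i+\tfrac1r(rvu_i)_r=\tfrac1r\big(r(D_i\partial_ru_i-g_i)\big)_r+F_i,\tag{1}$$
$$\big(v_r+v/r\big)_r=P(\rho)_r,\qquad v(L)=0,\qquad v_r(R)=P(\rho(R)),\qquad \dot R=v(R).\tag{2}$$

With $\phi(s)=s/\sqrt{1+k_{sg}s^2}$, the fluxes are $g_w=g_p=g_e=0$ and
$$\begin{aligned}
g_m&=\chi_m\rho\, mH(1-m/m_m)\phi(p_r),& g_f&=\chi_f\rho fH(1-f/f_m)\phi(p_r),\\
g_n&=\chi_n\rho\, nH(1-n/n_m)\phi(e_r),& g_b&=Ab\,\big(g_n-D_n\phi(n_r)\big).
\end{aligned}$$
The reaction terms are
$$\begin{aligned}
F_\rho&=\tfrac{k_\rho w}{w+K_{w\rho}}f(1-\rho/\rho_m)-\lambda_\rho\rho,\\
F_w&=k_wb\big((1-\gamma)w_b-w\big)-\big[(\lambda_{wf}f+\lambda_{wm}m)\big(1+\tfrac{\lambda_{ww}p}{1+p}\big)+\lambda_{wm}\big]w,\\
F_p&=k_pmG_p(w)-\tfrac{\lambda_{pf}fp}{1+p}-\lambda_pp,\\
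F_e&=k_emG_e(w)-(\lambda_{en}n+\lambda_{eb}b+\lambda_e)e,\\
F_m&=\tfrac{k_mbp}{1+p}-\lambda_mm(1+\lambda_dD(w)),\\
F_f&=k_fG_f(w)f(1-f/f_m)-\lambda_ff(1+\lambda_dD(w)),\\
F_n&=(k_{nb}b+k_nn)\tfrac e{1+e}-(\lambda_{nb}b+\lambda_{nn}n)n,\\
F_b&=G_b(w)\big[k_bb(1-b)+(\lambda_{nb}b+\lambda_{nn}n)n\big].
\end{aligned}$$
The boundary conditions are
$$\begin{aligned}
g_i-D_i\partial_ru_i&=B_i^0&&\text{at } r=R,\\
(1-\gamma)(u_i-u_i^*)+\gamma L\big(\partial_ru_i-\theta_ig_i/D_i\big)&=0&&\text{at } r=L.
\end{aligned}\tag{3}$$
Here $\gamma\in[0,1]$ is the level of ischemia and $u^*=(1,0,0,0,1,0,1)$. We have $B_p^0=k_{pb}R/R_0$, and $B^0_i=0$ otherwise. We have $\theta_b=D_b$, as in [1, (2.18)], and $\theta_i=1$ otherwise. The conditions on $e,n,b$ at $r=R$ are equivalent to the conditions $e_r=n_r=b_r=0$ of [1]. Initially $R=R_0\in(0,L)$, $\rho=1$ and $u=u^0$.

We use only the following assumptions.

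* The parameters other than $\gamma$ are positive, and $\rho_m>1$.
* $G_p,G_e,G_f,G_b,D$ are nonnegative, bounded and Lipschitz on $[0,\infty)$, and $G_f(0)=0$.
* $H$ is bounded, of class $C^3$, and zero on $(-\infty,0]$.
* $P$ is nondecreasing, locally Lipschitz, and zero on $[0,1]$.
* $u^0\in C^{1,1}$ is nonnegative, and $u^0(L)=u^*$ if $\gamma=0$.

All of these hold in [1]. There $P=\beta(\rho-1)_+$, $w^0=f^0=1$ and $e^0=m^0=n^0=0$. The function $p^0\in C^3$ satisfies its boundary conditions and vanishes near $L$. The function $b^0$ is piecewise quadratic and equals $1$ near $L$.

Write $\Omega_T=\{R(t)<r<L,\ 0<t<T\}$, and write $\mathcal C^{k+\alpha}$ for the parabolic Hölder class $C^{k+\alpha,(k+\alpha)/2}$.

### 1.2 Previous work

The model is due to Xue, Friedman and Sen [2]. The main theorem of Friedman, Hu and Xue [1, Theorem 6.1] states that it has a unique global solution, with $u,\rho,v\in\mathcal C^{2+\alpha}(\overline\Omega_T)$ for every $T$. They also show that, for $\gamma$ near $1$, the radius is eventually a positive constant [1, Theorem 7.9].

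Their existence proof has three stages:

1. A chain of a priori estimates, using a perturbed system for positivity, Nash–Moser estimates, Hölder estimates along characteristics and Schauder estimates.
2. A local contraction in Hölder spaces. Each step requires a second fixed point argument for the nonlinear parabolic subsystem, for which they refer to earlier work.
3. A continuation argument.

I know of no other proof. The later paper [3] treats a three-dimensional model locally in time.

The regularity clause of [1, Theorem 6.1] cannot hold as printed. The second derivative of $b^0$ has jumps. Also, $f^0=1$ violates (3) at $R_0$, because $f^0_r=0$ while $g_f\ne0$ there. The corner of $P$ is a further obstruction, explained at the end of §5.

Call $u_i^0$ **$\alpha$-compatible** if it is $C^{2+\alpha}$, both boundary conditions for $u_i$ hold at $t=0$, and, when $\gamma=0$, equation (1) gives $\partial_tu_i(L,0)=0$. These conditions are necessary for the regularity claimed in [1]. The data $w^0,p^0,e^0$ of [1] satisfy them for all $\alpha<1$. For $w^0$ and $\gamma=0$, this is the relation [1, (2.27)].

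### 1.3 Results

**Theorem 1.** *Let $0\le\gamma\le1$.*

*(a) Problem (1)–(3) has exactly one solution for $0\le t<\infty$. Uniqueness holds in the class of weak solutions defined in §2, which contains the class used in [1]. Moreover, $0\le\rho\le\rho_m$, $R$ is nonincreasing, and $R(t)\ge R_0\exp(-P(\rho_m)t)$.*

*(b) For all $0<t_0<T$, $0<\alpha<1$ and $q<\infty$,*
$$R\in C^{1+\alpha}[0,T],\qquad \rho,v,v_r\in W^{1,q}(\Omega_T),\qquad u\in\mathcal C^\alpha(\overline\Omega_T)\cap W^{2,1}_q(\Omega_T\cap\{t>t_0\}).$$
*Thus the equations hold almost everywhere, and the boundary conditions hold for every $t>0$. Each of $w,p,e$ whose datum is $\alpha$-compatible lies in $\mathcal C^{2+\alpha}(\overline\Omega_T)$.*

*(c) If all the data are $\alpha$-compatible and $P\in C^3$, then $u,\rho,v\in\mathcal C^{2+\alpha}(\overline\Omega_T)$ for every $T$. Neither hypothesis can be dropped.*

Parts (a) and (b) apply to the model and data of [1] without change. Part (c) is the corrected regularity clause.

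**Theorem 2.** *If $1-\gamma$ is small enough, then $R(t)$ equals a positive constant for all large $t$.*

### 1.4 What is new

The proof of (a) rests on two observations.

* The flux $g_i$ is bounded in the gradients and contains only gradients of *earlier* components. After a cut-off, the map that freezes all nonlinear terms therefore has a Lipschitz matrix that is strictly triangular, up to an arbitrarily small error. So it is a contraction on any time interval.
* In one dimension the energy estimate gives $u\in L^4_tL^\infty_x$. One application of Duhamel's formula improves this to $L^\infty$, which removes the cut-off.

Existence and uniqueness thus need no Nash–Moser theory, Schauder theory, inner fixed point or continuation argument. Hölder norms appear only afterwards, for a solution already constructed. The larger uniqueness class and the corrected regularity statement are also new.

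No result of [1] is assumed. I take from [1], and reprove, the formula for $v$, the change of variable, the upper bounds for $\rho$ and $n$, and the idea of estimating total masses in Theorem 2. The general devices are classical: Bielecki's exponential weight, Stampacchia's truncations, and contraction in a weak norm on a set bounded in a stronger one, as in Kato's work.

## 2. Reduction to a fixed interval

**The velocity.** Let $\sigma=(rv)_r/r$. The first equation in (2) says that $\sigma=P(\rho)-\mu(t)$ for some function $\mu$. The condition on $v_r(R)$ then says that $v(R)=-\mu R$. Integrating $r\sigma$ over $(R,L)$ determines $\mu$. Hence (2) is equivalent to $\dot R=-\mu R$ together with
$$\mu=\frac2{L^2+R^2}\int_R^LrP(\rho)\,dr,\qquad \sigma=P(\rho)-\mu,\qquad v=-\frac1r\int_r^Ly\,\sigma\,dy.\tag{4}$$
In particular, $0\le\mu\le\max_r P(\rho)$.

**The outer boundary.** For $\gamma>0$ put $\kappa=(1-\gamma)/(\gamma L)$. The condition at $L$ reads
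$$D_i\partial_ru_i-g_i=B_i^1:=D_i\kappa(u_i^*-u_i)+(\theta_i-1)g_i .$$
The last term occurs only for $i=b$. In it we substitute $e_r=-\kappa e$ and $n_r=g_n/D_n-\kappa n$, which are the boundary conditions for $e$ and $n$. Every $B_i^1$ is then a locally Lipschitz function of the boundary values of $\rho$ and $u$ alone.

Let $V=H^1(0,1)$ if $\gamma>0$. If $\gamma=0$, let $V=\{\zeta\in H^1(0,1):\zeta(1)=0\}$ and $B_i^1=0$.

**The fixed domain.** Put $\ell=L-R$, $r=R+\ell x$ and $Q=(0,1)\times(0,T)$. Define
$$c=\frac{v+(1-x)\mu R}{\ell},\qquad c_i=c-\frac{D_i}{r\ell},\qquad d_i=\frac{D_i}{\ell^2},$$
$$S=F_\rho-\sigma\rho,\qquad h_i=F_i-\sigma u_i-\frac{g_i}r .$$
By (4), $c$ vanishes at $x=0$ and $x=1$. The problem becomes
$$\dot R=-\mu R,\qquad \rho_t+c\rho_x=S,\tag{5}$$
$$\langle\partial_tu_i,\zeta\rangle+\int_0^1\partial_xu_i\,(d_i\zeta_x+c_i\zeta)\,dx=\langle\Lambda_i,\zeta\rangle\qquad(\zeta\in V),\tag{6}$$
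where
$$\langle\Lambda_i,\zeta\rangle=\int_0^1\Big(\frac{g_i}\ell\zeta_x+h_i\zeta\Big)dx+\frac{B_i^0\zeta(0)+B_i^1\zeta(1)}\ell .$$

A **solution** on $[0,T]$ is a triple $(R,\rho,u)$ that satisfies (5), (6) and the initial conditions, with $\rho,u$ bounded and nonnegative, and with
$$R\in C^1([0,T];(0,L)),\quad \rho\in H^1(Q)\cap L^\infty_tH^1_x,\quad u_i-u_i^*\in L^2_tV,\quad \partial_tu_i\in L^2_tV'.$$

**Linear tools.** Write $\|\cdot\|$ for the norm of $L^2(0,1)$. For every $\omega\ge1$,
$$\|z\|_\infty^2\le\|z\|^2+2\|z\|\|z_x\|\le2\omega^{-1/2}\big(\omega\|z\|^2+\|z_x\|^2\big).\tag{7}$$

*Diffusion.* Suppose that $d_i$, $1/d_i$ and $c_i$ are given and bounded, with $d_i>0$, and that $\Lambda\in L^2_tV'$. By Lions' theorem [4, Chapter 3], the linear equation (6) with right side $\Lambda$ and any initial value in $L^2$ has a unique solution $z\in L^2_tV$ with $z_t\in L^2_tV'$. Testing with $z$ gives, for some $d_0>0$,
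$$\tfrac d{dt}\|z\|^2+d_0\|z_x\|^2\le C\|z\|^2+C\|\Lambda\|_{V'}^2.\tag{8}$$

*Transport.* Suppose that $c$ is continuous, is uniformly Lipschitz in $x$, and vanishes at $x=0,1$. Its flow $X(\cdot,t)$ is then a bi-Lipschitz map of $[0,1]$ that fixes both ends. For bounded $S\in L^2_tH^1_x$, the solution of $\rho_t+c\rho_x=S$ with $\rho(\cdot,0)=1$ is given by
$$\rho(X(y,t),t)=1+\int_0^tS(X(y,s),s)\,ds.\tag{9}$$
Consequently $\|\rho_x(t)\|\le C\int_0^t\|S_x\|$. In the same way, any $z\in H^1(Q)$ with $z(\cdot,0)=0$ satisfies $\|z(t)\|\le C\int_0^t\|z_t+cz_x\|$.

## 3. The contraction

Fix $T>0$ and cut-off levels $K_0\ge\rho_m$ and $K>0$. In (4) and in $S,g_i,h_i,B_i^1$, replace the values of $\rho$ and $u_j$ by
$$\hat\rho=\min(\rho_+,K_0),\qquad \hat u_j=\min((u_j)_+,K).$$
Leave the derivatives inside $\phi$ unchanged. We call the result the *cut-off problem*. Its solutions are not required to be nonnegative or bounded.

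**Proposition 3.** *The cut-off problem has exactly one solution on $[0,T]$.*

**Proof.** Put $P_*=P(K_0)$ and $R_*=R_0\exp(-P_*T)$. Consider triples with
$$R\in C([0,T];[R_*,R_0]),\qquad \rho\in C(\overline Q)\cap L^\infty_tH^1_x,\qquad u\in L^2_tH^1_x .$$
For these, $r\ge R_*$, $\ell\ge L-R_0$ and $0\le\mu\le P_*$. Hence $c$, $c_x$, $c_i$, $\partial_xc_i$, $d_i$, $1/d_i$, $S$ and $\|\Lambda_i\|_{V'}$ are bounded independently of the triple. Also $|S_x|\le C(|\rho_x|+|u_x|)$.

Compute $\mu,c,c_i,d_i,S,\Lambda_i$ from the triple. Then solve the uncoupled linear equations (5), (6) with the given initial data. Call the result $\Phi(R,\rho,u)=(\tilde R,\tilde\rho,\tilde u)$.

*An invariant set.* Clearly $R_*\le\tilde R\le R_0$. By (8), applied to $\tilde u_i-u_i^*$, we have $\|\tilde u\|_{L^2H^1}\le M$ with $M$ independent of the triple. If also $\|u\|_{L^2H^1}\le M$, then (9) gives
$$\|\tilde\rho_x(t)\|\le M_1\Big(1+\int_0^t\|\rho_x\|\,ds\Big)$$
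with a fixed constant $M_1$. So $\Phi$ preserves the set $\mathcal X$ of triples with
$$\|u\|_{L^2H^1}\le M,\qquad \|\rho_x(t)\|\le M_1\exp(M_1t)\quad(0\le t\le T).$$
By the same estimates and Gronwall's lemma, every solution of the cut-off problem lies in $\mathcal X$. The solutions are therefore exactly the fixed points of $\Phi$ in $\mathcal X$.

*Differences.* Take two triples in $\mathcal X$. Let $\delta$ denote differences, and let a prime mark the second triple. Put
$$E(t)=|\delta R|+\|\delta\rho\|+|\delta\rho(1,t)|.$$
The cut-off nonlinearities are bounded and Lipschitz. This includes $(s,\ell)\mapsto\phi(s/\ell)$, because $\phi'(s)$ and $s\phi'(s)$ are bounded. Moreover, $\mu$ and $v$ depend on $\rho$ only through integrals. Therefore
$$\begin{aligned}
|\delta\mu|+|\delta d_i|+\|\delta c\|_\infty+\|\delta c_i\|_\infty&\le CE,\\
\|\delta S\|+|\delta S(1,t)|&\le C\big(E+\|\delta u\|_\infty\big),\\
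\|\delta\Lambda_i\|_{V'}&\le C\Big(E+\|\delta u\|_\infty+\sum_{j<i}\|\partial_x\delta u_j\|\Big).
\end{aligned}$$
The restriction to $j<i$ in the last line is the triangular structure.

The function $\delta\tilde\rho$ solves the transport equation with source $\delta S-\delta c\,\tilde\rho'_x$, and $\|\tilde\rho_x'\|\le C$. At $x=1$, formula (9) gives $\delta\tilde\rho(1,t)=\int_0^t\delta S(1,s)\,ds$. Also $|\delta\tilde R|\le R_0\int_0^t|\delta\mu|$. Hence
$$\tilde E(t)\le C\int_0^t\big(E+\|\delta u\|_\infty\big)\,ds.\tag{10}$$

Next subtract the two equations (6), and move the terms containing $\delta d_i$ and $\delta c_i$ to the right. By (8), $z=\delta\tilde u_i$ satisfies $z(0)=0$ and
$$\tfrac d{dt}\|z\|^2+d_0\|z_x\|^2\le C\Big(\|z\|^2+\big(1+\|\partial_x\tilde u_i'\|^2\big)E^2+\|\delta u\|_\infty^2+\sum_{j<i}\|\partial_x\delta u_j\|^2\Big).\tag{11}$$

*The metric.* For large $\omega$, define
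$$a_0=\sup_{t\le T}\exp(-\omega t)E(t),\qquad a_i^2=\int_0^T\exp(-2\omega t)\big(\omega\|\delta u_i\|^2+\|\partial_x\delta u_i\|^2\big)dt\quad(1\le i\le7).$$
By (7),
$$\int_0^T\exp(-2\omega t)\|\delta u_i\|_\infty^2\,dt\le2\omega^{-1/2}a_i^2.$$
Apply the Cauchy–Schwarz inequality in (10). Multiply (11) by $\exp(-2\omega t)$ and integrate, using $\int_0^T\|\partial_x\tilde u_i'\|^2\le M^2$. We obtain
$$\tilde a_i\le C\sum_{0\le j<i}a_j+C\omega^{-1/4}\sum_{j=0}^7a_j\qquad(0\le i\le7),$$
with $C$ independent of $\omega$. For $0<\eta\le\frac12$ it follows that
$$\sum_{i=0}^7\eta^i\tilde a_i\le2C\big(\eta+\omega^{-1/4}\eta^{-7}\big)\sum_{i=0}^7\eta^ia_i .$$
Choose first $\eta$ small and then $\omega$ large. Then $\Phi$ is a contraction for the metric $\sum\eta^ia_i$.

The set $\mathcal X$ is complete in this metric. Indeed, the $\rho$-components of a Cauchy sequence converge uniformly by (7), and the bound on $\rho_x$ passes to weak limits. Banach's fixed point theorem finishes the proof. ∎

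## 4. Proof of Theorem 1(a)

**Uniqueness.** Any two solutions on $[0,T]$ solve the same cut-off problem once $K_0$ and $K$ are large. They coincide by Proposition 3.

**Existence.** Take $K_0=\rho_m$, so that $P_*=P(\rho_m)$, and take
$$K\ge N:=\max\Big\{n_m,\ \frac{k_{nb}}{\lambda_{nb}},\ \frac{k_n+P_*}{\lambda_{nn}},\ \max n^0\Big\}.$$
We show that, for large $K$, the cut-off does not affect the solution given by Proposition 3. From now on, constants are independent of $K$. The bounds on $d_i$, $1/d_i$ and $c_i$ already have this property.

*Step 1: $0\le\rho\le\rho_m$.* Where $\rho\le0$ we have $S\ge0$. Where $\rho\ge\rho_m$ we have $S=-(\lambda_\rho+P_*-\mu)\rho_m<0$. The claim follows from (9).

*Step 2: $u\ge0$ and $n\le N$.* Where $u_i<0$ we have $\hat u_i=0$, so $g_i=0$ and $h_i,B_i^0,B_i^1\ge0$. Thus $\zeta=\min(u_i,0)\in V$ satisfies $\langle\Lambda_i,\zeta\rangle\le0$. Testing (6) with $\zeta$ gives $\frac d{dt}\|\zeta\|^2\le C\|\zeta\|^2$, so $\zeta=0$.

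Where $n>N$ we have $\hat n\ge N$. There $g_n=0$, $B_n^0=0$, $B_n^1\le0$ and
$$h_n\le\hat b\,(k_{nb}-\lambda_{nb}\hat n)+\hat n\,(k_n+P_*-\lambda_{nn}\hat n)\le0 .$$
The same test with $\zeta=(n-N)_+$ gives $n\le N$.

*Step 3: the energy bound.* Since $\rho$ and $n$ are bounded and $0\le\hat u_j\le u_j$, the formulas of §1.1 give
$$|g_i|+|B_i^0|+|B_i^1|\le C(1+|u|),\qquad -C(1+|u|^2)\le h_i\le C(1+|u|).\tag{12}$$
Put $z=u-u^*$. Since $u_i\ge0$ and $u_i^*\ge0$, we have $h_iz_i\le C(1+|u|^2)$. Test (6) with $z_i$ and sum over $i$ to obtain
$$\tfrac d{dt}\|z\|^2+d_0\|z_x\|^2\le C\big(1+\|z\|_\infty^2\big).$$
The second inequality in (7) and Gronwall's lemma bound $\sup_t\|z\|$ and $\int_0^T\|z_x\|^2$. The first inequality in (7) then bounds $\int_0^T\|z\|_\infty^4$. By (12), $\|h_i\|_{L^1(0,1)}$ is bounded as well.

*Step 4: the uniform bound.* Let $\Gamma(\tau,x,y)$ be the heat kernel of $(0,1)$ with Neumann conditions, except for a Dirichlet condition at $1$ when $\gamma=0$. For bounded $\tau$, the method of images gives the following bounds, with norms taken in $y$:
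$$\|\Gamma\|_{L^1}\le1,\qquad \|\Gamma\|\le C\tau^{-1/4},\qquad \|\Gamma\|_\infty+\|\Gamma_y\|_{L^1}\le C\tau^{-1/2}.$$
The coefficient $d_i$ depends only on $t$. So Duhamel's formula applies to (6), with $\tau=\int_s^td_i$ comparable to $t-s$:
$$z_i(x,t)=\int_0^1\Gamma\Big(\int_0^td_i,\,x,y\Big)z_i(y,0)\,dy+\int_0^t\big\langle\Lambda_i-c_i\partial_xz_i,\ \Gamma(\tau,x,\cdot)\big\rangle\,ds .$$
By (12) and Step 3,
$$\|z(t)\|_\infty\le C+C\int_0^t\left(\frac{1+\|z(s)\|_\infty}{(t-s)^{1/2}}+\frac{\|z_x(s)\|}{(t-s)^{1/4}}\right)ds\le C.$$
The last inequality is Hölder's, since $s^{-1/2}\in L^{4/3}(0,T)$ and $s^{-1/4}\in L^2(0,T)$.

Thus $u$ is bounded independently of $K$. For $K$ above this bound the cut-off is inactive, and we have a solution on $[0,T]$. Since $T$ is arbitrary and solutions are unique, part (a) follows. ∎

## 5. Proof of Theorem 1(b) and (c)

We use two textbook results on the equation $z_t-d(t)z_{xx}=h$ in $Q$, where $d>0$ is Lipschitz. At each end either $z$ or $z_x$ is prescribed, and the initial value $z^0$ satisfies these conditions at $t=0$.

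* **(L)** Let $3<q<\infty$, $h\in L^q$ and $z^0\in C^{1,1}$. Let any Dirichlet data be Lipschitz, and let any Neumann data be $C^\nu$ for all $\nu<\frac12$. Then $z\in W^{2,1}_q(Q)$. This space embeds in $\mathcal C^{1+\alpha}(\overline Q)$ for $\alpha<1-3/q$.
* **(S)** Let $h\in\mathcal C^\alpha(\overline Q)$ and $z^0\in C^{2+\alpha}$. Let any Neumann data be $C^{(1+\alpha)/2}$. Let any Dirichlet data be constant, with $dz^0_{xx}+h=0$ at the corresponding corner. Then $z\in\mathcal C^{2+\alpha}(\overline Q)$.

For (L), see [5, Ch. IV, §9 and Ch. II, Lemma 3.3] or [6]. For (S), see [5, Ch. IV, Theorems 5.2 and 5.3]. By uniqueness for the linear problem, both results apply to weak solutions.

In Steps 1–3, $q<\infty$ and $\alpha<1$ are arbitrary.

*Step 1: $u\in\mathcal C^\alpha(\overline Q)$ and $u_x\in L^q(Q)$.* As is customary in radial chemotaxis [7], pass to the primitive $U=\int_0^xu_i$. Test (6) with $\zeta=\int_x^1\psi$, where $\psi\in C_c^\infty(0,1)$, and integrate the term containing $c_i$ by parts. The functions $u$, $g_i$, $h_i$, $B_i^0$, $B_i^1$, $c_i$ and $\partial_xc_i$ are bounded, so
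$$|\langle U_t-d_iU_{xx},\psi\rangle|\le C\|\psi\|_{L^1}.$$
Thus $U_t-d_iU_{xx}\in L^\infty(Q)$. We have $U(0,t)=0$. If $\gamma=0$, then $U_x(1,t)=u_i^*$. If $\gamma>0$, testing with $\zeta=1$ shows in the same way that $U(1,t)$ is Lipschitz. Now apply (L) to $U$.

*Step 2: the matrix.* By (9), the function $\varrho(y,t)=\rho(X(y,t),t)$ solves
$$\varrho_t=F_\rho\big(\varrho,u(X,t)\big)-\big(P(\varrho)-\mu(t)\big)\varrho,\qquad \varrho(y,0)=1.\tag{13}$$
Gronwall's lemma, applied to differences in $y$, gives $|\varrho_y|\le C\int_0^T|u_x(X(y,s),s)|\,ds$. Hence $\rho_x$ and $\rho_t=S-c\rho_x$ lie in $L^q(Q)$. By (4), the functions $\mu,\sigma,v,v_r,c,c_i$ lie in $W^{1,q}(Q)$ along with $\rho$. By Sobolev's embedding they are all $C^\alpha$, and $R\in C^{1+\alpha}$.

*Step 3: second derivatives.* We use induction on $i$. Suppose that each $u_j$ with $j<i$ is $W_q^{2,1}$ away from $t=0$, for all $q$. Then, away from $t=0$, we have $g_i\in\mathcal C^\alpha$ and $\partial_xg_i\in L^q$. Equation (6) is the weak form of
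$$\begin{gathered}
\partial_tu_i-d_i\partial_x^2u_i=h_i-c_i\partial_xu_i-\ell^{-1}\partial_xg_i,\\
D_i\partial_xu_i\big|_{x=0}=\ell(g_i-B_i^0),\qquad D_i\partial_xu_i\big|_{x=1}=\ell(g_i+B_i^1).
\end{gathered}\tag{14}$$
When $\gamma=0$, the last condition is replaced by $u_i=u_i^*$. The source is in $L^q$, and the Neumann data are $C^\nu$ for all $\nu<\frac12$. Apply (L) to $\chi(t)u_i$, where $\chi$ is smooth and vanishes near $0$. This completes the induction.

If all the data are compatible, the factor $\chi$ is unnecessary, and $u\in\mathcal C^{1+\alpha}(\overline Q)$.

*Step 4: the components $w,p,e$.* For these, $g_i=0$. If $u_i^0$ is $\alpha$-compatible, Step 3 therefore applies to $u_i$ without $\chi$, whatever the other data are. The source in (14) is then $\mathcal C^\alpha$, and the Neumann data are $C^{(1+\alpha)/2}$. So (S) gives $u_i\in\mathcal C^{2+\alpha}(\overline Q)$.

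Since $R\in C^{1+\alpha}$, all these statements transfer to the variables $(r,t)$. This proves (b).

*Step 5: proof of (c).* We claim the following for $k=1,2$:

> If $u(\cdot,t)$ is bounded in $C^{k+\alpha}$ and $\rho(\cdot,t)$ is bounded in $C^{k-1+\alpha}$, then $\rho(\cdot,t)$ is bounded in $C^{k+\alpha}$ and $\partial_x^k\rho\in C^\alpha(\overline Q)$.

By (4), $c(\cdot,t)$ is bounded in $C^{k+\alpha}$. Since $P\in C^3$, the equations $X_t=c(X,t)$ and (13) form an ODE system whose right side is $C^{k+\alpha}$ in $(X,\varrho)$, uniformly in $t$. Its solution is therefore $C^{k+\alpha}$ in $y$. As $X_y$ is bounded below, $\rho(\cdot,t)$ is bounded in $C^{k+\alpha}$. Then $\rho_t=S-c\rho_x$ is bounded in $C^{k-1+\alpha}$. Interpolation gives $\|\rho(t)-\rho(s)\|_{C^k}\le C|t-s|^\alpha$, which proves the claim.

By Steps 2 and 3, the claim applies with $k=1$. So $\rho$ is Lipschitz and $\rho_x\in C^\alpha(\overline Q)$. By Step 4, $w,p,e\in\mathcal C^{2+\alpha}$. For $i=m,f,n,b$ in turn, the source in (14) is now $\mathcal C^\alpha$ and the Neumann data are $C^{(1+\alpha)/2}$, so (S) gives $u_i\in\mathcal C^{2+\alpha}$.

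The claim with $k=2$ and the equation $\rho_t=S-c\rho_x$ now give $\rho\in\mathcal C^{2+\alpha}$. Finally, (4) gives $v\in\mathcal C^{2+\alpha}$.

*Neither hypothesis can be dropped.* Compatibility is necessary, as one sees by letting $t\to0$.

For the other hypothesis, take $P=\beta(\rho-1)_+$ and $\gamma>0$. Choose smooth compatible data for which $\psi=F_\rho(1,u^0)$ has a simple interior zero. This is possible because compatibility restricts smooth data only at the endpoints. By Step 3, $u_x$ is continuous up to $t=0$. So (13) gives, uniformly as $t\to0$,
$$\varrho-1=t\big(\psi+o(1)\big),\qquad \varrho_y=t\big(\psi_y+o(1)\big)\quad\text{a.e.}$$
For small $t>0$, therefore, $\rho$ crosses the value $1$ with slope bounded away from zero. At the crossing, $v_r+v/r=\beta(\rho-1)_+-\mu$ is not differentiable in $r$. Hence $v(\cdot,t)\notin C^2$. ∎

## 6. Proof of Theorem 2

The proof in [1] treats $\gamma=1$ first and then uses compactness as $\gamma\to1$. We argue directly.

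Let $\varepsilon=1-\gamma\le\frac12$, so that $\kappa\le2\varepsilon/L$. Let $\lambda=\min(\lambda_{wm},\lambda_f,\lambda_\rho)$. In this section $C$ is independent of $t$ and $\varepsilon$. By (4), $|\sigma|\le P(\rho_m)$, and $|v|\le C$ for $r\ge R_0$.

**The compression becomes small.** Put $I[z]=\int_R^Lrz\,dr$ and $W=(w-\varepsilon w_b)_+$. We have
$$F_w\le-\lambda w\ \text{ where }W>0,\qquad F_f\le Cw-\lambda f,\qquad F_\rho\le k_\rho f-\lambda\rho .$$
The boundary influxes of $w$ and $f$ are at most $C\varepsilon$. Integrate the equations for $f$ and $\rho$ against $r\,dr$. Do the same for $w$, after multiplying by smooth nondecreasing approximations of $\mathbf 1_{\{w>\varepsilon w_b\}}$. In the sense of distributions,
$$\begin{aligned}
I[W]'&\le-\lambda I[W]+C\varepsilon,\\
I[f]'&\le-\lambda I[f]+CI[W]+C\varepsilon,\\
I[\rho]'&\le-\lambda I[\rho]+k_\rho I[f].
\end{aligned}$$
Since $\mu\le CI[\rho]$, we get $\limsup_{t\to\infty}\mu\le C\varepsilon$. For small $\varepsilon$ there is thus a time $t_1$ after which $\sigma\ge-\mu\ge-\lambda/2$.

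**Barriers.** Let $\beta_1(t)=\max_r(w+f)(r,t_1)\,\exp(-\lambda(t-t_1)/2)$, and define
$$\bar f=\max(1,f_m)+\beta_1(t),\qquad \bar w=C_1\varepsilon+\frac{\kappa\,(r-R_0)_+^2}{2(L-R_0)}+\beta_1(t).$$
Then $\bar f_t\ge-\lambda\bar f/2$. For a large constant $C_1\ge w_b$, independent of $\varepsilon$, we also have
$$\bar w_t+v\bar w_r-\tfrac{D_w}r(r\bar w_r)_r\ge-\tfrac\lambda2\bar w,\qquad \bar w_r(R)=0,\qquad \bar w_r(L)=\kappa\ge w_r(L).$$

Let $t\ge t_1$. Where $w>\bar w$, we have $F_w-\sigma w\le-\lambda\bar w/2$. Where $f>\bar f$, we have $g_f=0$, $B_f^1\le0$ and $F_f-\sigma f\le-\lambda\bar f/2$. Testing with $(w-\bar w)_+$ and $(f-\bar f)_+$, as in Step 2 of §4, gives $w\le\bar w$ and $f\le\bar f$.

**Conclusion.** For $t\ge t_1$, equation (13) now gives
$$\varrho_t\le C\bar f\,\max_r\bar w-\tfrac\lambda2\varrho .$$
Since $\beta_1\to0$, it follows that $\limsup_{t\to\infty}\max_r\rho\le C\varepsilon$, which is less than $1$ for small $\varepsilon$. So $P(\rho)$, $\mu$ and $\dot R$ vanish for all large $t$. The final value of $R$ is positive by Theorem 1(a). ∎

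## References

1. A. Friedman, B. Hu and C. Xue, *Analysis of a mathematical model of ischemic cutaneous wounds*, SIAM J. Math. Anal. 42 (2010), 2013–2040. Statements and numbering are quoted from arXiv:0910.0039.
2. C. Xue, A. Friedman and C. K. Sen, *A mathematical model of ischemic cutaneous wounds*, Proc. Natl. Acad. Sci. USA 106 (2009), 16782–16787.
3. A. Friedman, B. Hu and C. Xue, *A three dimensional model of wound healing: analysis and computation*, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 2691–2712.
4. J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
5. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
6. R. Denk, M. Hieber and J. Prüss, *Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007), 193–224.
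7. W. Jäger and S. Luckhaus, *On explosions of solutions to a system of partial differential equations modelling chemotaxis*, Trans. Amer. Math. Soc. 329 (1992), 819–824.
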